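\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cP}{\mathcal P}
\newcommand{\bC}{\mathbf C}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bs}{\mathbf s}
\newcommand{\bc}{\mathbf c}
\newcommand{\bbe}{\boldsymbol\beta}
\newcommand{\bom}{\boldsymbol\omega}
\newcommand{\bxi}{\boldsymbol\xi}
\begin{document}

\begin{center}
{\sf\Large Horizontality condition for nonlinear constraint algebras:\\[2mm]
nilpotent symmetries for spinning particles of any spin}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm

\noindent
{\bf Abstract:}
Shukla, Krishna and Malik obtained off-shell nilpotent and absolutely anticommuting
Becchi-Rouet-Stora-Tyutin (BRST) and anti-BRST symmetries of the free $N=1$ spinning
particle from a horizontality condition. We extend this result to every system with
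finitely many constraints that has a nilpotent BRST charge, classical or quantum.
The constraint algebra may be nonlinear and, in contrast to the existence theorems of
the $Sp(2)$ formalism, the constraints need not be regular. The anti-BRST charge is
obtained, as a formal power series, from a Birkhoff factorization in the ratio
$d\theta/d\bar\theta$ of the Grassmannian differentials. It is unique up to a
canonical transformation, and the middle factor generates the Curci-Ferrari type
restriction. For the $O(N)$ spinning particle, with any $N$ and on any conformally flat
spacetime, we find both classical charges in closed and generally covariant form. We
also construct a single Lagrangian that has both symmetries off-shell.

\newpage

\section{Introduction}

The superfield approach of Bonora and Tonin \cite{BT} represents the BRST and anti-BRST
transformations $s,\bar s$ as translations along two Grassmannian coordinates
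$\bar\theta,\theta$. Its input is the horizontality condition (HC), which sets the
Grassmannian components of a super curvature to zero. Its output includes the
Curci-Ferrari (CF) restriction \cite{CF}, on which $s\bar s+\bar ss=0$.

Shukla, Krishna and Malik \cite{SKM} carried this out for the free $N=1$ spinning
particle. They found the transformations, the restriction
$b+\bar b+2\beta\bar\beta=0$ and a pair of coupled Lagrangians. Later papers treated
the Hamiltonian origin of this restriction, the massive model and reparametrizations
\cite{SBM,TCRM1,TCRM2}, again for $N=1$ in flat spacetime. In these models the
constraints span a Lie superalgebra, so that a Maurer-Cartan equation is available.

This is no longer so for higher spin in a gravitational field. Spin $N/2$ is described
by the $O(N)$ spinning particle \cite{GT,HPPT}. It is consistent on (anti-)de Sitter
space \cite{KY} and on all conformally flat spaces \cite{BCL}, but for $N>2$ its
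covariant constraints close with structure functions. A BRST operator for (A)dS, cubic
in the ghost momenta, was found in \cite{BBCL}. That paper left the general conformally
flat case aside.

The most general earlier results on anti-BRST charges are the existence and uniqueness
theorems of Batalin, Lavrov and Tyutin \cite{BLT} and of Gr\'egoire and Henneaux
\cite{GH}, and the iterative solution of Bratchikov \cite{Br}. Expressions of low order
in the ghost variables appear in \cite{LMR,CI}. These theorems concern Poisson
brackets, and they need a Koszul-Tate resolution of a regular constraint surface.
Spinning particles do not meet this hypothesis. For $N=1$ regularity fails at zero
momentum, and the classical BRST cohomology is nonzero in every negative degree
\cite{Ge}. For $N\ge2$ the $O(N)$ constraints are bilinear in the fermions, so their
differentials vanish on the whole body of the phase space.

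Our results are as follows. First, we show that nilpotency of the BRST charge is the
only hypothesis needed. We give a formula for the anti-BRST charge, valid for Poisson
brackets and for operators, and prove its uniqueness (Theorems 1 and 2). Second, the
formula solves a generalized HC and yields the CF-type restriction to all orders. Third,
we obtain both classical charges of the $O(N)$ particle in closed form on every
conformally flat spacetime (Theorem 3). Finally, we give a Lagrangian with both
symmetries off-shell (Theorem 4), from which the results of \cite{SKM} follow as the
flat $N=1$ case. The factorization argument is modelled on Ward's twistor construction
of self-dual gauge fields \cite{Wa}. We know of no earlier use of it for BRST charges.

The paper is arranged as follows. Section 2 fixes the notation. We construct the
anti-BRST charge in Sec.~3 and derive the HC and the CF-type restriction in Sec.~4.
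Section 5 treats the $O(N)$ particle, Sec.~6 the Lagrangian, and Sec.~7 concludes.
Appendix A proves uniqueness, Appendix B gives a manifestly $Sp(2)$ covariant form, and
Appendix C verifies four identities used in Sec.~5.

\section{Preliminaries: constraints and ghost variables}

We write $[\,,]$ for the graded Poisson bracket in the classical theory and for the
graded commutator in the quantum theory. Factors of $i$ and $\hbar$ are absorbed in
the variables, $\ad X=[X,\cdot\,]$, and all derivatives act from the left.

Let $z$ denote the matter variables and $T_A(z)$ a finite set of constraints. The ghost
$C^A$ and its momentum $\cP_A$ have parity $|A|$, opposite to that of $T_A$. A
{\it BRST charge} is an odd element of ghost number one,
\begin{equation}\label{Om}
\Omega(z,C,\cP)=C^AT_A+\dots,\qquad [\Omega,\Omega]=0,
\end{equation}
which we take to be polynomial in $C,\cP$. We assume nothing else about the $T_A$.

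We add antighosts $\bar C^A$ with momenta $\bar\cP_A$, and Nakanishi-Lautrup variables
$B^A$ with conjugates $\lambda_A$. The last two have parity $|A|+1$. The brackets are
\begin{equation}
[\cP_A,C^{A'}]=[\bar\cP_A,\bar C^{A'}]=[B^{A'},\lambda_A]=\delta_A^{A'} .
\end{equation}
The variables $\bar C,\bar\cP,B,\lambda$ are called non-minimal. We use two gradings,
both respected by the product and the bracket. The {\it bidegrees} of $C,\bar C,B$ are
$(1,0),(0,1),(1,1)$, and those of their conjugates are the opposite. The {\it weight}
is $+1$ for $\lambda$, $-1$ for $B$ and $0$ for all other variables. We work with formal
series that are bounded below in weight and polynomial in the ghost variables at each
weight. If $X$ is even and has positive weight, then $e^{\ad X}$ is well defined and
preserves products and brackets. We call it a canonical transformation.

The charges
\begin{equation}
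Q_0=B^A\bar\cP_A,\qquad \bar Q_0=-B^A\cP_A
\end{equation}
have weight $-1$. A {\it proper pair} consists of odd elements $Q,\bar Q$ of bidegrees
$(1,0),(0,1)$, which equal $Q_0,\bar Q_0$ up to terms of weight $\ge0$ and satisfy
\begin{equation}\label{alg}
[Q,Q]=[Q,\bar Q]=[\bar Q,\bar Q]=0 .
\end{equation}
Then $s=\ad Q$ and $\bar s=\ad\bar Q$ are nilpotent and anticommute, with no use of
equations of motion.

Our main example is the $O(N)$ particle in a $d$-dimensional spacetime with frame
$e_m^\mu$ and spin connection $w_{\mu mn}$. Its Lagrangian and brackets are
\begin{gather}
L_0=\dot x^\mu p_\mu+\tfrac12\dot\psi_i\cdot\psi_i-eH-\chi_iq_i-\tfrac12a_{ij}J_{ij},
\label{L0}\\
[p_\mu,x^\nu]=\delta_\mu^\nu,\qquad [\psi_i^m,\psi_j^n]=\delta_{ij}\eta^{mn},\qquad
i,j=1,\dots,N .\nonumber
\end{gather}
With $M_{mn}=\psi_{im}\psi_{in}$ and $\pi_m=e_m^\mu(p_\mu+\frac12w_{\mu nr}M^{nr})$,
the constraints are
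\begin{equation}\label{T}
H=\tfrac12\pi^2,\qquad q_i=\psi_i\cdot\pi,\qquad J_{ij}=\psi_i\cdot\psi_j .
\end{equation}
We write $C=(c,\beta_i,\omega_{ij})$ and $B=(b,\gamma_i,h_{ij})$, with $\omega$ and $h$
antisymmetric. In flat spacetime the constraints span a Lie superalgebra, and
\begin{equation}\label{phi}
\Omega=C^AT_A+\varphi^A(C)\cP_A,\qquad
\varphi(C)=\bigl(-\beta_i\beta_i,\ -\omega_{ij}\beta_j,\ -\omega_{ik}\omega_{kj}\bigr).
\end{equation}

\section{Factorization: anti-BRST charge for an arbitrary BRST charge}

The three relations (\ref{alg}) say that $Q+\zeta\bar Q$ is nilpotent for every value
of an even parameter $\zeta$. We shall write down one nilpotent charge that behaves
correctly at $\zeta=0$ and another that behaves correctly at $\zeta=\infty$, and then
glue them. All expressions below are Laurent polynomials in $\zeta$ at each weight. Set
\begin{equation}
\bC=C+\zeta\bar C,\qquad \Delta=\zeta^{-1}\bar\cP-\cP,\qquad
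\bQ_0=Q_0+\zeta\bar Q_0=\zeta B^A\Delta_A .
\end{equation}
Since $[\Delta,\bC]=0$, the substitution
\begin{equation}
\sigma_u:\ (z,C,\cP)\longmapsto(z,\ \bC,\ \cP+u\Delta),\qquad 0\le u\le1,
\end{equation}
preserves products and brackets. Its image has vanishing bracket with $\Delta$,
$\lambda$ and $\bQ_0$. The charges $R_u=\bQ_0+\sigma_u\Omega$ therefore satisfy
\begin{equation}\label{Ru}
[R_u,R_u]=0,\qquad [R_u,\sigma_uf]=\sigma_u[\Omega,f],\qquad
[R_u,\lambda_A]=\zeta\Delta_A
\end{equation}
for every $f(z,C,\cP)$. Because $\Omega$ has ghost number one, the two ends of this
family are
\begin{equation}\label{ends}
\begin{aligned}
R_0&=Q_0+\zeta\bar Q_0+\Omega(z,C+\zeta\bar C,\cP),\\
R_1&=Q_0+\zeta\bar Q_0+\zeta\,\Omega(z,\bar C+\zeta^{-1}C,\bar\cP).
\end{aligned}
\end{equation}

We next show that the two ends are canonically equivalent. Put
\begin{equation}\label{K}
\Omega^A=\frac{\partial\Omega}{\partial\cP_A}=[\Omega,C^A],\qquad
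K_u=\zeta^{-1}\lambda_A\,\sigma_u\Omega^A .
\end{equation}
Nilpotency gives $[\Omega,\Omega^A]=0$. Hence, by (\ref{Ru}),
\begin{equation}\label{flow}
[R_u,K_u]=\Delta_A\,\sigma_u\Omega^A=\frac{dR_u}{du}.
\end{equation}
The second equality also holds for operators, since $\Delta$ graded-commutes with the
image of $\sigma_u$. Integration gives
\begin{equation}\label{g}
R_1=g\,R_0,\qquad g={\rm P}\exp\Bigl(-\int_0^1du\;\ad K_u\Bigr).
\end{equation}
The element $K_u$ is even and has weight one. The Magnus expansion therefore gives
$g=e^{\ad\Lambda}$, where the weight $n$ part of $\Lambda$ is an integral of iterated
brackets of $n$ factors $K_u$.

We now factorize
\begin{equation}\label{Birk}
g=e^{-\ad X_-}\;e^{-\ad G}\;e^{\ad X_+},
\end{equation}
where $X_+$ contains only positive powers of $\zeta$, $X_-$ only negative powers, and
$G$ is independent of $\zeta$. This is always possible. At weight $n$, the
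Baker-Campbell-Hausdorff formula requires
\begin{equation}\label{rec}
(X_+-G-X_-)_n=\Lambda_n+(\hbox{brackets of parts of $X_\pm,G$ of weight $<n$}).
\end{equation}
The right side is a known Laurent polynomial. Its positive, constant and negative parts
define the three unknowns. If $\zeta$ is given bidegree $(1,-1)$, then $K_u$ has
bidegree $(0,0)$, and so do $X_\pm$ and $G$.

Equations (\ref{g}) and (\ref{Birk}) give two expressions for one nilpotent charge:
\begin{equation}\label{glue}
\bQ:=e^{\ad X_+}R_0=e^{\ad G}e^{\ad X_-}R_1 .
\end{equation}
By (\ref{ends}), the first contains only powers $\zeta^k$ with $k\ge0$, and its
constant term is $Q_0+\Omega$. The second contains only powers with $k\le1$, and its
coefficient of $\zeta$ is $e^{\ad G}(\bar Q_0+\Omega(z,\bar C,\bar\cP))$. Thus $\bQ$ is
of first degree in $\zeta$, and $[\bQ,\bQ]=0$ is the algebra (\ref{alg}). We have proved
the following result.

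\begin{theorem}
For every classical or quantum BRST charge $\Omega$, the elements
\begin{equation}\label{main}
Q=\Omega(z,C,\cP)+B^A\bar\cP_A,\qquad
\bar Q=e^{\ad G}\bigl(\Omega(z,\bar C,\bar\cP)-B^A\cP_A\bigr),
\end{equation}
with $G$ defined by (\ref{K}) and (\ref{g})--(\ref{rec}), form a proper pair.
\end{theorem}

We end the section with four remarks. First, $Q$ is the usual non-minimal BRST charge,
so its cohomology is unchanged. The charge $\bar Q$ is conjugate to a copy of $Q$ and
has isomorphic cohomology. Second, the recursion involves no choices. Hence $\bar Q$
has every symmetry of $\Omega$ that acts canonically on $z$ and by constant matrices on
the ghosts. Third, a classical $\Omega$ may be an infinite series in the ghost
variables. A Poisson bracket lowers the polynomial degree by at most two, so every
coefficient above is still a finite sum.

Finally, Theorem 1 extends to reducible systems. A ghost of ghost number $n\ge1$ is
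replaced by copies $C_0,\dots,C_n$ with momenta $\cP^0,\dots,\cP^n$, and pairs
$(B_k,\lambda^k)$, $1\le k\le n$, are added, as in \cite{BLT,GH}. We set
\[
\bC=\sum_{k=0}^n\zeta^kC_k,\qquad \bQ_0=\sum_{k=1}^nB_k(\cP^k-\zeta\cP^{k-1}),\qquad
\Delta=\zeta^{-n}\cP^n-\cP^0,
\]
and replace $\zeta^{-1}\lambda$ in (\ref{K}) by $\mu=\sum_k\zeta^{-k}\lambda^k$.
Telescoping sums give $[\bQ_0,\bC]=0$ and $[\bQ_0,\mu]=\Delta$, and again
$[\Delta,\bC]=0$. The derivation goes through with $(C_0,\cP^0)$ and $(C_n,\cP^n)$ as
the arguments of the two copies of $\Omega$ in (\ref{main}).

\section{Horizontality condition: superfields and CF-type restriction}

Since $s$ and $\bar s$ are nilpotent and anticommute, each $f$ defines a superfield
\begin{equation}
\tilde f=e^{\theta\bar s+\bar\theta s}f
=f+\theta\,\bar sf+\bar\theta\,sf+\theta\bar\theta\,s\bar sf ,
\end{equation}
on which $\partial_{\bar\theta}$ and $\partial_\theta$ act as $s$ and $\bar s$. The map
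$f\mapsto\tilde f$ preserves products. The Grassmannian part of the exterior derivative
is $d\bar\theta\,(\partial_{\bar\theta}+\zeta\partial_\theta)$ with
$\zeta=d\theta/d\bar\theta$. This identifies the parameter of Sec.~3.

Let $Z^I$ run over $z,C,\cP$, and write $[\Omega,Z^I]=\Omega^I(Z)$. Let $\Phi^I$ be the
superfield of $e^{\ad X_+}\sigma_0Z^I$. Equations (\ref{Ru}) and (\ref{glue}) give
\begin{equation}\label{HC}
(\partial_{\bar\theta}+\zeta\partial_\theta)\,\Phi^I=\Omega^I(\Phi).
\end{equation}
This is the Grassmannian part of the HC for an arbitrary constraint algebra. It differs
from the usual HC in that the ghost momenta take part and the superfields may be power
series in $d\theta/d\bar\theta$. The components along $d\tau$ are discussed in Sec.~6.

To find the CF-type restriction, put $f'=e^{\ad G}f$ and $\bar B=-B'$. Then
$\bar Q=\Omega(z',\bar C',\bar\cP')+\bar B^A\cP'_A$. Hence $\bar sC'=\bar B$ and
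$\bar s\bar B=0$, just as $s\bar C=B$ and $sB=0$. Using
$[G,B^A]=-\partial G/\partial\lambda_A$, we find that the two Nakanishi-Lautrup
variables obey
\begin{equation}\label{CFgen}
B^A+\bar B^A=\frac{e^{\ad G}-1}{\ad G}\;\frac{\partial G}{\partial\lambda_A}.
\end{equation}
This is an identity among our variables, so it is preserved by $s$ and $\bar s$.

Suppose that $\Omega=C^AT_A+\varphi^A(z,C)\cP_A$ is of first order in $\cP$. Write
$\varphi(C+\zeta\bar C)=\varphi(C)+\zeta\varphi(C,\bar C)+\zeta^2\varphi(\bar C)$ and
$\lambda\varphi=\lambda_A\varphi^A$. Then
\begin{equation}\label{Krank1}
K_u=\zeta^{-1}\lambda\varphi(C)+\lambda\varphi(C,\bar C)+\zeta\,\lambda\varphi(\bar C),
\end{equation}
and two steps of (\ref{rec}) give
\begin{equation}
G=\lambda\varphi(C,\bar C)+\tfrac12\,[\lambda\varphi(C),\lambda\varphi(\bar C)]
+O(\lambda^3).
\end{equation}
The corrections come from brackets of the structure functions with one another.

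For a Lie superalgebra the three terms of (\ref{Krank1}) commute. Thus
$G=\lambda\varphi(C,\bar C)$ and $X_+=-\zeta\lambda\varphi(\bar C)$ exactly, and we
recover the known form of the charges \cite{BLT}. To state it, we identify classical
functions linear in $\cP,\bar\cP,\lambda$ with the vector fields they generate on the
space of $(C,\bar C,B)$. Then (\ref{glue}) reads
\begin{equation}\label{Lie}
\bQ=\bC^AT_A+Y,\qquad Y\bC=\varphi(\bC),\qquad Y\bar C=B+\zeta\varphi(\bar C),\qquad
Y^2=0,
\end{equation}
where the vector field $Y$ is of first degree in $\zeta$. The restriction (\ref{CFgen})
becomes $B+\bar B=\varphi(C,\bar C)$.

For the flat $N=1$ particle, the first component of this restriction is
$b+\bar b+2\beta\bar\beta=0$. The ghost components of (\ref{HC}) are the purely
Grassmannian components of the two horizontality conditions of \cite{SKM}. The matter
components give the transformations of $x$ and $\psi$, for which \cite{SKM} used the
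equations of motion.

\section{$O(N)$ spinning particle: closed-form (anti-)BRST charges}

For $N\le2$ the constraints span a Lie superalgebra on any background, once a curvature
term is added to $H$ \cite{BCL}. Equation (\ref{Lie}) then applies. For general $N$ on
(A)dS, Theorem 1 applies to the operator of \cite{BBCL} and gives its anti-BRST partner.
On a general conformally flat space we need the BRST charge as well, and we now construct
both classical charges together.

The idea is to extend the special conformal generator of the flat model \cite{Si} to all
the ghost variables, and to couple it to the Schouten tensor. This coupling is the one
found in the normal conformal connection \cite{BEG}; see \cite{GW} for its use in BRST
descriptions of higher-spin fields.

We need three kinds of $\zeta$-independent vector fields on the space of
$(C,\bar C,B)$. The even field $D$ has eigenvalue $2$ on $c,\bar c,b$, eigenvalue $1$ on
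$\beta,\bar\beta,\gamma$, and eigenvalue $0$ on $\omega,\bar\omega,h$. The odd fields
$S_i$ and the even field $\nu$ act on the ghosts by
\begin{equation}\label{SC}
S_ic=0,\qquad S_i\beta_j=\delta_{ij}c,\qquad
S_i\omega_{jk}=\delta_{ik}\beta_j-\delta_{ij}\beta_k,\qquad \nu C=0,
\end{equation}
and on the antighosts by the same formulas with bars. On $B$ they act by
\begin{equation}\label{SB}
\begin{aligned}
S_ib&=-2\beta_i\bar c, & \nu b&=2c\bar c,\\
S_i\gamma_j&=-\delta_{ij}b-\beta_i\bar\beta_j-\omega_{ij}\bar c, &
\nu\gamma_j&=c\bar\beta_j-\bar c\beta_j,\\
S_ih_{jk}&=\delta_{ij}\gamma_k+\omega_{ij}\bar\beta_k-(j\leftrightarrow k),\quad &
\nu h_{jk}&=\beta_j\bar\beta_k-\beta_k\bar\beta_j .
\end{aligned}
\end{equation}
As before, we regard these vector fields also as functions on phase space. For example,
$\nu=-2c\bar c\lambda+(c\bar\beta_i-\bar c\beta_i)\lambda_i-\beta_i\bar\beta_j\lambda_{ij}$.
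Let $Y$ be given by (\ref{phi}) and (\ref{Lie}), and write $\bC=(\bc,\bbe,\bom)$. We show
in Appendix C that
\begin{align}
[S_i,Y]&=-\bbe_iD-\bom_{ij}S_j, & [\nu,Y]&=\bc D-\bbe_iS_i,\label{id1}\\
[S_i,S_j]&=-2\delta_{ij}\nu, & [S_i,\nu]&=0.\label{id2}
\end{align}

For the moment let $p_m$ be commuting parameters, and let $[\,,]'$ denote the bracket at
fixed $p_m$. Consider the flat charge and the extended generator
\begin{equation}\label{Qp}
\bQ(p)=\tfrac12\bc\,p^2+\bbe_i\,\psi_i\cdot p+\tfrac12\bom_{ij}J_{ij}+Y,\qquad
k_m(p)=S_i\psi_{im}+\nu p_m ,
\end{equation}
and put $V^m=\partial\bQ/\partial p_m=\bc p^m+\bbe_i\psi_i^m$. We have $[\bQ,\bQ]'=0$ by
(\ref{Lie}). We also have
\[
[\psi_{im},\bQ]'=\bbe_ip_m-\bom_{ij}\psi_{jm},\qquad
[S_i,\bQ]'=\bc\,\psi_i\cdot p-J_{ij}\bbe_j+[S_i,Y].
\]
Together with (\ref{id1}), these give
\begin{align}
[k_m,\bQ]'&=M_{mn}V^n+\bigl(\bbe_iS_i+[\nu,Y]\bigr)p_m
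-\bigl([S_i,Y]+\bom_{ij}S_j\bigr)\psi_{im}\nonumber\\
&=(\eta_{mn}D+M_{mn})V^n .\label{kQ}
\end{align}
The product $S_iS_i$ of odd functions vanishes, so (\ref{id2}) gives
\begin{equation}\label{kk}
[k_m,k_n]'=2\nu M_{mn}.
\end{equation}

Now take any metric in dimension $d\ge3$. Its Schouten tensor $P$, Weyl tensor $W$ and
Cotton tensor $\mathcal C$ are defined by
\begin{equation}\label{Riem}
\begin{gathered}
R_{mnrt}=W_{mnrt}+\eta_{mr}P_{nt}-\eta_{mt}P_{nr}+\eta_{nt}P_{mr}-\eta_{nr}P_{mt},\\
\mathcal C_{mnr}=\nabla_mP_{nr}-\nabla_nP_{mr}.
\end{gathered}
\end{equation}
Constant curvature $\kappa$ corresponds to $P_{mn}=\frac12\kappa\eta_{mn}$. Put
$f_m(p)=\pi_m-P_m{}^nk_n(p)-p_m$ and $E=1+\nu P$. The solution of $f_m(p)=0$ is
\begin{equation}\label{Pi}
\Pi_m=(E^{-1})_m{}^n\bigl(\pi_n-P_{nr}\,S_i\psi_i^r\bigr).
\end{equation}
Here $E^{-1}$ may be read as a geometric series in $\nu$, or as a rational function on
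the open set $\det E\ne0$. Our candidate for the charge is $\bQ(\Pi)$. It is a scalar
under changes of frame and of coordinates, so it is globally defined.

We compute its bracket with itself at a point, in a frame whose spin connection vanishes
there. At that point $\pi_m$ commutes with $\psi$, and
\[
[\pi_m,P_{nr}]=\nabla_mP_{nr},\qquad [\pi_m,\pi_n]=\tfrac12R_{mnrt}M^{rt}.
\]
Differentiating $f(\Pi)=0$ shows that $d\Pi$ is $E^{-1}$ times the differential of $f$ at
fixed $p$. With the odd vector $v=E^{-1}V(\Pi)$, the chain rule gives
\begin{equation}
[\bQ(\Pi),\bQ(\Pi)]=[\bQ,\bQ]'+2v^m[f_m,\bQ]'+v^m[f_m,f_n]'v^n .
\end{equation}
The first term is zero. By (\ref{kQ}) and (\ref{kk}), in matrix notation,
\begin{align*}
[f_m,\bQ]'&=-(D\,PE+PM+\nu PMP)_{mn}v^n,\\
[f_m,f_n]'&=\tfrac12R_{mnrt}M^{rt}-\mathcal C_{mnr}k^r+2\nu(PMP)_{mn}.
\end{align*}
Only antisymmetric matrices contribute between $v^m$ and $v^n$. The symmetric matrix $PE$
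drops out, the terms $PMP$ cancel, and $2PM$ may be replaced by $PM+MP$. By (\ref{Riem}),
$(PM+MP)_{mn}=\frac12(R-W)_{mnrt}M^{rt}$. We are left with
\begin{equation}\label{obs}
[\bQ(\Pi),\bQ(\Pi)]
=v^m\Bigl(\tfrac12W_{mnrt}M^{rt}-\mathcal C_{mnr}\,k^r(\Pi)\Bigr)v^n .
\end{equation}
Both $W$ and $\mathcal C$ vanish on a conformally flat space. Moreover, $\Pi$ does not
depend on $\zeta$ and contains only terms of weight $\ge0$. Writing
$Y=Y_0+\zeta Y_1$, we arrive at the following statement, whose last sentence is an
application of Theorem 2 of Appendix A.

\setcounter{theorem}{2}
\begin{theorem}
For every $N$ and every conformally flat spacetime of dimension $d\ge3$, the generally
covariant functions
\begin{equation}\label{closed}
\begin{aligned}
Q&=\tfrac12c\,\Pi^2+\beta_i\,\psi_i\cdot\Pi+\tfrac12\omega_{ij}J_{ij}+Y_0,\\
\bar Q&=\tfrac12\bar c\,\Pi^2+\bar\beta_i\,\psi_i\cdot\Pi
+\tfrac12\bar\omega_{ij}J_{ij}+Y_1
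\end{aligned}
\end{equation}
form a proper pair. Setting the non-minimal variables to zero in $Q$ gives a BRST charge
$\Omega$ for the constraints (\ref{T}), and (\ref{closed}) is canonically equivalent to
the pair that Theorem 1 assigns to $\Omega$.
\end{theorem}

The transformations follow from the same chain rule. Put $\bs=s+\zeta\bar s$ and
$\bxi_i=\xi_i+\zeta\bar\xi_i=v^mP_{mn}\psi_i^n$. Then
\begin{equation}
\begin{gathered}
\bs x^\mu=v^me_m^\mu,\qquad
\bs\psi_i^m+(\bs x^\mu)\,w_\mu{}^m{}_n\psi_i^n
=\bbe_i\Pi^m-\bom_{ij}\psi_j^m-v^nP_n{}^mS_i,\\
\bs\bc=-\bbe_i\bbe_i,\qquad \bs\bbe=-\bom\bbe+\bc\,\bxi,\qquad
\bs\bom=-\bom^2+\bbe\wedge\bxi ,
\end{gathered}
\end{equation}
where $(\beta\wedge\xi)_{ij}=\beta_i\xi_j-\beta_j\xi_i$. The terms linear in $\zeta$ in
the second line are the CF-type restrictions
\begin{equation}
\begin{aligned}
s\bar c+\bar sc+2\beta_i\bar\beta_i&=0,\\
s\bar\beta+\bar s\beta+\omega\bar\beta+\bar\omega\beta&=c\,\bar\xi+\bar c\,\xi,\\
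s\bar\omega+\bar s\omega+\omega\bar\omega+\bar\omega\omega
&=\beta\wedge\bar\xi+\bar\beta\wedge\xi .
\end{aligned}
\end{equation}

Three remarks complete this section. First, the restriction found in \cite{SKM} keeps its
form for all $N$ and all these backgrounds, while its two companions acquire curvature
terms. Second, in a single conformal chart the constraints can be traded for the flat
ones \cite{BCL}. The resulting charges depend on the chart, whereas (\ref{closed})
depends only on the metric. Third, massive particles are included. The product of a
space of constant curvature with a line is conformally flat, and (\ref{closed}) does not
depend on the coordinate of the line. We may therefore set its momentum equal to a
constant mass, which gives a proper pair for the dimensionally reduced model in flat or
(A)dS spacetime.

\section{Lagrangian: (anti-)BRST invariance}

Consider a classical system with $L_0=\vartheta(\dot z)-A^AT_A$, where $\vartheta$ is a
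symplectic potential and the $A^A$ are the gauge variables. For (\ref{L0}) these are
$(e,\chi_i,a_{ij})$. Let $(Q,\bar Q)$ be a proper pair with $Q=C^AT_A$ at
$\cP=\bar\cP=\lambda=0$. We introduce auxiliary variables $\rho,\bar\rho,n$ by
\begin{equation}
sA=\rho,\qquad \bar sA=\bar\rho,\qquad s\bar\rho=-\bar s\rho=n,\qquad
s\rho=\bar s\bar\rho=sn=\bar sn=0 .
\end{equation}
These rules are nilpotent and anticommute. For any even gauge-fixing function $F$, define
\begin{equation}\label{L}
L=\vartheta(\dot z)+\dot C^A\cP_A+\dot{\bar C}{}^A\bar\cP_A+\dot\lambda_AB^A
+s\bar s\,\bigl(\lambda_AA^A+F\bigr).
\end{equation}

The first four terms are the symplectic potential of the extended phase space. They
change by a total derivative under any Hamiltonian vector field, and hence under $s$ and
$\bar s$. The last term is annihilated by both. Furthermore, $\bar s\lambda_A+\cP_A$ has
positive weight and bidegree $(-1,0)$, so it is at least quadratic in the ghost
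variables. Since $s\cP_A=-(-1)^{|A|}\partial Q/\partial C^A$, the term
$s\bar s(\lambda_AA^A)$ reduces to $-A^AT_A$ when all variables except $z$ and $A$
vanish. This proves the following.

\begin{theorem}
The Lagrangian (\ref{L}) is invariant under both $s$ and $\bar s$ up to total
derivatives, and $s^2=\bar s^2=s\bar s+\bar ss=0$ on all its variables. No equation of
motion or further restriction is needed. When all variables except $z$ and $A$ vanish,
$L-s\bar sF$ reduces to $L_0$.
\end{theorem}

For a Lie superalgebra the auxiliary variables can be removed. There
$\bar s\lambda_A=-\cP_A+\partial G/\partial C^A$. Write
$\nabla_\tau C=\dot C-A^A\partial_A\varphi(C)$, and similarly for $\bar C$. Up to a total
derivative, $\dot{\bar C}{}^A\bar\cP_A+\dot\lambda_AB^A$ equals
$s\bigl((-1)^{|A|}\lambda_A\dot{\bar C}{}^A\bigr)$. To the same accuracy,
\begin{align}
L&=\vartheta(\dot z)+\dot C^A\cP_A
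+s\Bigl(-A^A\cP_A+(-1)^{|A|}\lambda_A(\nabla_\tau\bar C-\bar\rho)^A\Bigr)+s\bar sF
\nonumber\\
&=L_0+s\bar sF+(\nabla_\tau C-\rho)^A\cP_A+(\nabla_\tau\bar C-\bar\rho)^A\bar\cP_A
-\lambda_A(s\nabla_\tau\bar C-n)^A .
\end{align}
If $F$ does not contain $\cP,\bar\cP,\lambda$, these three are Lagrange multipliers. They
impose $sA=\nabla_\tau C$ and $\bar sA=\nabla_\tau\bar C$, which are the
$d\tau\wedge d\bar\theta$ and $d\tau\wedge d\theta$ components of the usual HC, and they
fix $n$. What remains is $L_0+s\bar sF$.

Now take $N=1$ in flat spacetime and $F=\frac i2e^2+c\bar c$. With $\epsilon^2=-i$,
rescale
\[
(\psi,\chi)\to\epsilon\,(\psi,\chi),\qquad
(\beta,\bar\beta,\gamma)\to\epsilon^{-1}(\beta,\bar\beta,i\gamma),\qquad
(b,\bar b)\to i\,(b,\bar b).
\]
This gives, for example, $sc=-i\beta^2$, $se=\dot c+2\beta\chi$, $s\chi=i\dot\beta$ and
$\bar sb=2i\bar\beta\gamma$. The full rules are Eqs.~(39) and (40) of \cite{SKM}, and
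$L_0+s\bar sF$ is Eq.~(47) of that paper. Its two coupled Lagrangians are this one
function, written in terms of $b$ or of $\bar b$, up to total derivatives.

For the charges (\ref{closed}) with $P\ne0$, the variables $\cP,\bar\cP,\lambda$ enter
(\ref{L}) nonlinearly through $\Pi$. They are then no longer multipliers, and we retain
them so that the algebra closes off-shell.

\section{Conclusions}

The off-shell nilpotent and absolutely anticommuting symmetries found in \cite{SKM} for
the free $N=1$ particle exist whenever a nilpotent BRST charge exists. Neither a Lie
algebra of constraints nor a regular constraint surface is required. The anti-BRST
charge and the CF-type restriction are both determined by the element $G$ in
(\ref{Birk}). In particular, once the quantum BRST operator is nilpotent, operator
ordering cannot obstruct the anti-BRST algebra.

For spinning particles, we have treated arbitrary backgrounds when $N\le2$ and arbitrary
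conformally flat backgrounds for every $N$. In the latter case the whole effect of
gravity is the substitution $p\to\Pi$ in the flat charges.

These results have definite limits. In general $\bar Q$ is a formal series in $\lambda$,
and we have not studied its convergence or its action on a Hilbert space. The closed
form (\ref{closed}) and the Lagrangian (\ref{L}) are classical. The operator ordering of
(\ref{closed}) on a general conformally flat space, and the extension to infinitely many
quantum constraints, are left open.

\section*{Appendix A}

We prove here that the pair (\ref{main}) is unique. Let $s_0=\ad Q_0$ and
$\bar s_0=\ad\bar Q_0$. Their only nonzero values on the variables are
\[
s_0\bar C=B,\qquad s_0\lambda=\bar\cP,\qquad \bar s_0C=-B,\qquad \bar s_0\lambda=-\cP .
\]
In the quantum theory they act in the same way on Weyl symbols, because $Q_0$ and
$\bar Q_0$ are quadratic. Consider the odd derivation $B\mapsto\bar C$,
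$\bar\cP\mapsto-\lambda$. In bidegree $(p,q)$ its anticommutator with $s_0$ is
multiplication by $q$. Likewise, the anticommutator of $B\mapsto-C$,
$\cP\mapsto\lambda$ with $\bar s_0$ is multiplication by $p$. Thus $s_0$-closed elements
are $s_0$-exact when $q\ne0$, and $\bar s_0$-closed elements are $\bar s_0$-exact when
$p\ne0$.

We claim that, for $r$ of bidegree $(p,q)$ with $p\le0<q$,
\[
s_0r=\bar s_0r=0\quad\Longrightarrow\quad r=s_0\bar s_0f\ \hbox{ for some } f.
\tag{A.1}
\]
The proof is a descent like that of Theorem 3.1 of \cite{GH}, applied to differentials
that do not involve the constraints. All the above maps preserve the polynomial degree in
the ghost variables, so we fix this degree. Then $q$ is bounded above, and we may use
descending induction on $q$. Write $r=s_0y$. The element $\bar s_0y$ has bidegree
$(p-1,q+1)$ and is annihilated by $s_0$ and $\bar s_0$. By induction,
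$\bar s_0y=\bar s_0s_0f_1$. Since $p-1\ne0$, it follows that $y-s_0f_1=\bar s_0f$.
Applying $s_0$ proves (A.1).

Let $(Q,\bar Q)$ and $(Q,\bar Q')$ be proper pairs. Let $r$ be the part of
$\bar Q'-\bar Q$ of lowest weight, say $n\ge0$. The lowest parts of
\[
[Q,\bar Q'-\bar Q]=0,\qquad [\bar Q'+\bar Q,\bar Q'-\bar Q]=0
\]
give $s_0r=\bar s_0r=0$. Hence $r=s_0\bar s_0f$, where $f$ has weight $n+2$ and bidegree
$(-1,0)$. The element $X=[Q,f]$ has weight $\ge n+1$ and commutes with $Q$. Also
$e^{\ad X}\bar Q=\bar Q+r$ up to higher weight. Repeating this step gives a product of
canonical transformations, convergent in weight, that fixes $Q$ and maps $\bar Q$ to
$\bar Q'$.

In the classical theory we can also normalize $Q$. Let $I$ be the ideal generated by the
non-minimal variables. Each of them has $q\ne0$, so an element of $I$ with $q=0$ lies in
$I^2$, and its bracket with any function lies in $I$. Therefore the restriction $\Omega$
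of $Q$ to vanishing non-minimal variables is nilpotent. Let $r\in I$ be the part of
$Q-Q_0-\Omega$ of lowest weight $n\ge0$. Nilpotency of $Q$ and of $Q_0+\Omega$ gives
$s_0r=0$. The anticommutator of $s_0$ with the derivation $B\mapsto\bar C$,
$\bar\cP\mapsto\lambda$ counts the non-minimal variables. Hence $r=s_0X$, with
$X\in I^2$ of bidegree $(0,0)$ and weight $n+1$. The map $e^{\ad X}$ removes $r$,
preserves $\Omega$, and takes proper pairs to proper pairs. Iteration brings $Q$ to
$Q_0+\Omega$. We have proved the following.

\setcounter{theorem}{1}
\begin{theorem}
Two classical or quantum proper pairs with the same $Q$ are related by a canonical
transformation that fixes $Q$. Every classical proper pair is canonically equivalent to
the pair (\ref{main}) built from the restriction $\Omega$ of its $Q$ to vanishing
non-minimal variables.
\end{theorem}

\section*{Appendix B}

The charges of \cite{BLT} form a doublet under linear $Sp(2)$ rotations of $(C,\bar C)$.
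We show that this can be arranged under our hypotheses too, by adapting the bridge of
harmonic superspace \cite{GIKOS}.

Take even variables $t_\alpha,\bar t^\alpha$ ($\alpha=1,2$) with
$t_\alpha\bar t^\alpha=1$, and give them charges $+1$ and $-1$. Their polynomials form
the coordinate ring $\bigoplus_nV_n\otimes V_n$ of $SL(2)$, where $\dim V_n=n+1$. The
group $Sp(2)$ acts on the first factor. The charge and the operator
$\partial^{++}=t_1\partial/\partial\bar t^2-t_2\partial/\partial\bar t^1$ are the Cartan
and raising operators of the second. Consequently, $\partial^{++}$ maps the charge zero
part of $\bigoplus_{n>0}V_n\otimes V_n$ bijectively onto the charge two part. Its kernel
in charge one is spanned by $t_1$ and $t_2$.

Let $\sigma$ be the substitution $C\to t_1C+t_2\bar C$,
$\cP\to\bar t^1\cP+\bar t^2\bar\cP$, which preserves brackets. Put
\[
R=t_1Q_0+t_2\bar Q_0+\sigma\Omega,\qquad K=\lambda_A\,\sigma\Omega^A .\tag{B.1}
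\]
These have charges one and two, and they are invariant under simultaneous $Sp(2)$
rotations of the ghosts and of $t,\bar t$. Since
$\partial^{++}\sigma\cP=t_1\bar\cP-t_2\cP=[R,\lambda]$, the argument for (\ref{Ru}) and
(\ref{flow}) gives $[R,R]=0$ and $(\partial^{++}+\ad K)R=0$. The equation
\[
\frac{1-e^{-\ad X}}{\ad X}\;\partial^{++}X=K\tag{B.2}
\]
has, weight by weight, exactly one solution $X$ of charge zero with no $n=0$ component.
This solution is $Sp(2)$ invariant because it is unique.

By (B.2), $\partial^{++}(e^{\ad X}R)=0$. Hence
$e^{\ad X}R=t_1\mathcal Q^1+t_2\mathcal Q^2$, where $\mathcal Q^\alpha$ is an $Sp(2)$
doublet with $[\mathcal Q^\alpha,\mathcal Q^\beta]=0$. Give $t_1,t_2$ the bidegrees
$(-1,0),(0,-1)$, and $\bar t^\alpha$ the opposite ones. Then $R$ and $X$ have bidegree
zero, so the doublet is a proper pair. Evaluation at $t=\bar t=(1,0)$ shows that
$\mathcal Q^1$ is canonically equivalent to $Q_0+\Omega$. By Theorem 2, the doublet is
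canonically equivalent to (\ref{main}).

\section*{Appendix C}

We verify here the identities (\ref{id1}) and (\ref{id2}). The first two state that the
vector fields
\[
U_i=[S_i,Y]+\bbe_iD+\bom_{ij}S_j,\qquad U=[\nu,Y]+\bbe_iS_i-\bc D\tag{C.1}
\]
vanish. From (\ref{phi}), (\ref{Lie}) and (\ref{SC}) we find
\begin{gather*}
[S_i,Y]\,\bc=-2\bbe_i\bc,\qquad [S_i,Y]\,\bbe_k=-\bbe_i\bbe_k-\bom_{ik}\bc,\\
[S_i,Y]\,\bom_{kl}=\bom_{ik}\bbe_l-\bom_{il}\bbe_k,\qquad
[\nu,Y]\,\bC=0,\qquad \bbe_iS_i\bC=\bc D\bC .
\end{gather*}
Thus $U_i$ and $U$ annihilate $\bC=C+\zeta\bar C$. At $\zeta=0$ we have $Y\bar C=B$, and
the equations $U_i\bar C=U\bar C=0$ are exactly the definitions (\ref{SB}).

Each field in (C.1) has the form $U'+\zeta U''$. We have just shown that
\[
U'C=0,\qquad U'\bar C+U''C=0,\qquad U''\bar C=0,\qquad U'\bar C=0 .
\]
It therefore annihilates both $C$ and $\bar C$. Next, $Y^2=0$, $[D,Y]=0$ and
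$Y\bC=\varphi(\bC)$ give
\[
[Y,U_i]=-\bom_{ij}U_j,\qquad [Y,U]=\bbe_iU_i .\tag{C.2}
\]
Applying (C.2) to $\bar C$ shows that $U_i$ and $U$ annihilate
$Y\bar C=B+\zeta\varphi(\bar C)$, and hence $B$. This proves (\ref{id1}).

For (\ref{id2}), note that the composite $S_iS_j$ vanishes on $c$ and $\beta$, and that
$S_iS_j\omega_{kl}=(\delta_{jl}\delta_{ik}-\delta_{jk}\delta_{il})c$ is antisymmetric in
$i,j$. The same holds for the antighosts. On the remaining variables,
\begin{align*}
S_iS_jb&=-\delta_{ij}\,\nu b,\\
S_iS_j\gamma_k&=-\delta_{ij}\,\nu\gamma_k+2(\delta_{jk}\beta_i-\delta_{ik}\beta_j)\bar c,\\
S_iS_jh_{kl}&=-\delta_{ij}\,\nu h_{kl}
+\Bigl((\delta_{ik}\beta_j-\delta_{jk}\beta_i)\bar\beta_l-\delta_{jk}\delta_{il}\,b\\
&\hskip 3.5cm
-(\delta_{jk}\omega_{il}+\delta_{il}\omega_{jk})\bar c-(k\leftrightarrow l)\Bigr).
\end{align*}
Everything after the first term on each right side is antisymmetric in $i,j$. Hence
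$[S_i,S_j]=-2\delta_{ij}\nu$. Finally, the Jacobi identity $[S_i,[S_i,S_i]]=0$, with no
sum over $i$, gives $[S_i,\nu]=0$.

\begin{thebibliography}{99}
\bibitem{BT} L. Bonora, M. Tonin, Phys. Lett. B {\bf 98}, 48 (1981)
\bibitem{CF} G. Curci, R. Ferrari, Phys. Lett. B {\bf 63}, 91 (1976)
\bibitem{SKM} A. Shukla, S. Krishna, R. P. Malik, {\it Supersymmetrization of
horizontality condition: nilpotent symmetries for a free spinning relativistic
particle}, arXiv:1205.5469
\bibitem{SBM} A. Shukla, T. Bhanja, R. P. Malik, arXiv:1212.6370
\bibitem{TCRM1} A. Tripathi, B. Chauhan, A. K. Rao, R. P. Malik, arXiv:2006.07874
\bibitem{TCRM2} A. Tripathi, B. Chauhan, A. K. Rao, R. P. Malik, arXiv:2010.02737
\bibitem{GT} V. D. Gershun, V. I. Tkach, JETP Lett. {\bf 29}, 288 (1979)
\bibitem{HPPT} P. S. Howe, S. Penati, M. Pernici, P. K. Townsend,
Phys. Lett. B {\bf 215}, 555 (1988)
\bibitem{KY} S. M. Kuzenko, Zh. V. Yarevskaya, Mod. Phys. Lett. A {\bf 11}, 1653 (1996)
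\bibitem{BCL} F. Bastianelli, O. Corradini, E. Latini, arXiv:0810.0188
\bibitem{BBCL} F. Bastianelli, R. Bonezzi, O. Corradini, E. Latini, arXiv:1210.4649,
Eqs. (2.12)--(2.16)
\bibitem{BLT} I. A. Batalin, P. M. Lavrov, I. V. Tyutin, J. Math. Phys. {\bf 31}, 6
(1990); {\bf 31}, 2708 (1990)
\bibitem{GH} P. Gr\'egoire, M. Henneaux, Commun. Math. Phys. {\bf 157}, 279 (1993),
hep-th/9209062
\bibitem{Br} A. V. Bratchikov, arXiv:1206.3453; arXiv:1409.7379
\bibitem{LMR} P. M. Lavrov, P. Yu. Moshin, A. A. Reshetnyak, hep-th/9503197
\bibitem{CI} R. Constantinescu, C. Ionescu, arXiv:1112.0630
\bibitem{Ge} E. Getzler, arXiv:2603.29046, and references therein
\bibitem{Wa} R. S. Ward, Phys. Lett. A {\bf 61}, 81 (1977)
\bibitem{Si} W. Siegel, Int. J. Mod. Phys. A {\bf 3}, 2713 (1988)
\bibitem{BEG} T. N. Bailey, M. G. Eastwood, A. R. Gover,
Rocky Mountain J. Math. {\bf 24}, 1191 (1994)
\bibitem{GW} M. Grigoriev, A. Waldron, arXiv:1104.4994
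\bibitem{GIKOS} A. Galperin, E. Ivanov, S. Kalitzin, V. Ogievetsky, E. Sokatchev,
Class. Quantum Grav. {\bf 1}, 469 (1984)
\end{thebibliography}
\end{document}
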